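\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Constrained inverse curvature flows in a ball]{Loss of convexity and smoothness for locally constrained inverse curvature flows in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the locally constrained inverse curvature flow with free or capillary boundary in the unit ball does not preserve convexity, unless the curvature function is confined to the positive cone. This answers a question left open by Pan and Scheuer. For obtuse contact angles we also find strictly convex solutions whose curvature blows up in finite time. Hence, among the quotients of consecutive mean curvatures and all contact angles, the known cases are the only ones in which the flow keeps convex hypersurfaces smooth and convex.
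\end{abstract}
\maketitle

\section{Introduction}

Scheuer, Wang and Xia \cite{SWX} and Weng and Xia \cite{WX} studied families of hypersurfaces in the unit ball of $\R^{n+1}$, parametrised over the $n$-disk $\mathbb{D}$, which solve
\begin{subequations}\label{Flow}
\begin{align}
\ip{\dot x}{\nu}&=\frac{\ip{x+\cos\theta\,\nu}{e}}{F}-\ip{X_e}{\nu}&&\text{on }\mathbb{D},\label{Speed}\\
|x|&=1,\qquad\ip{x}{\nu}=-\cos\theta&&\text{on }\del\mathbb{D}.\label{Angle}
\end{align}
\end{subequations}
Here $0<\theta<\pi$, $e$ is a fixed unit vector, $\nu$ is the outward unit normal, $F$ is a function of the principal curvatures, and
\begin{equation}
X_e=\ip{x}{e}x-\tfrac12\left(|x|^2+1\right)e.
\end{equation}
A hypersurface in the ball which satisfies \eqref{Angle} is called \emph{$\theta$-capillary}; the angle $\theta=\pi/2$ is the free boundary case. If $F=E_k/E_{k-1}$ is a quotient of normalised elementary symmetric polynomials, the flow fixes the $k$-th capillary quermassintegral and does not increase the next one. The spherical caps
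\begin{equation}\label{Cap}
C_R=\{|x|\le1,\ |x-ae_0|=R\},\qquad a=\sqrt{R^2+2R\cos\theta+1},
\end{equation}
are stationary for $e=e_0$.

For $k=n$ and a suitable $e$, strictly convex hypersurfaces remain strictly convex and converge to such a cap. This was proved in \cite{SWX} for $\theta=\pi/2$ and in \cite{WX} for $\theta\le\pi/2$. As Pan and Scheuer point out in the introduction of \cite{PS}, it has remained unknown whether convexity is preserved for general $F$, even in the free boundary case. Our first result gives a negative answer.

\begin{thm}\label{main}
Let $n\ge2$, $0<\theta<\pi$, and suppose that the cone of definition of $F$ is larger than the positive cone. Let $\Sigma$ be a strictly convex $\theta$-capillary hypersurface, $\mathcal E$ a compact set of admissible directions for $\Sigma$, $0<\alpha<1$ and $t_0>0$. Then every $C^{1,\alpha}$-neighbourhood of $\Sigma$ contains a smooth, strictly convex $\theta$-capillary hypersurface $\Sigma_0$ with the following property. For every $e\in\mathcal E$, the solution of \eqref{Flow} starting from $\Sigma_0$ has a negative principal curvature at some time $t\le t_0$.
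\end{thm}

Throughout, $F$ is smooth, positive, symmetric and homogeneous of degree one, with $\del F/\del\kappa_i>0$, on an open, convex, symmetric cone $\Gamma$ containing $\Gamma_+=\{\kappa_i>0\ \forall i\}$. The quotient $E_k/E_{k-1}$ is defined on $\Gamma_k=\{E_1>0,\dots,E_k>0\}$, so Theorem \ref{main} applies to it for every $k<n$. The second fundamental form is $h(v,w)=\ip{D_v\nu}{w}$, and \emph{strictly convex} means $h>0$. We call $e$ \emph{admissible} for $\Sigma$ if
\begin{equation}
\ip{x+\cos\theta\,\nu}{e}>0\quad\text{on }\Sigma,
\end{equation}
which is the condition for \eqref{Flow} to be parabolic. For instance, $e_0$ is admissible for $C_R$ if $R>-\cos\theta$: the minimum of $\ip{x+\cos\theta\,\nu}{e_0}$ is then $a-R-\cos\theta$, and this is positive because
\begin{equation}\label{aR}
a^2-(R+\cos\theta)^2=\sin^2\theta.
\end{equation}

Our second result shows that the restriction $\theta\le\pi/2$ in \cite{WX} cannot be removed either.

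\begin{thm}\label{main2}
Let $\pi/2<\theta<\pi$ and $F=E_k/E_{k-1}$ with $2\le k\le n$. Let $R>-\cos\theta$ be so large that
\begin{equation}\label{Large}
2(a-R)<\cos\theta.
\end{equation}
Let $\mathcal E$ be a compact set of admissible directions for $C_R$ and $t_0>0$. Then every $C^1$-neighbourhood of $C_R$ contains a smooth, strictly convex $\theta$-capillary hypersurface $\Sigma_0$ with the following property. For every $e\in\mathcal E$, the solution of \eqref{Flow} starting from $\Sigma_0$ has a maximal existence time $T^*\le t_0$. On $[0,T^*)$ it is strictly convex and $F$ stays between two positive constants, whereas
\begin{equation}
\lim_{t\to T^*}\max_{\Sigma_t}|h|=\infty.
\end{equation}
\end{thm}

By \eqref{aR} we have $a-R\to\cos\theta$ as $R\to\infty$, so \eqref{Large} holds for all large $R$ when $\theta$ is obtuse. Together, the two theorems show that for $F=E_k/E_{k-1}$ and $n\geq2$, smoothness and convexity can fail for every pair $(k,\theta)$ outside the range $k=n$, $\theta\le\pi/2$ of \cite{SWX,WX}. They fail even for initial data which are $C^1$-close to a stationary cap.

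This is in contrast with two neighbouring problems. The unconstrained inverse mean curvature flow with free boundary in the ball preserves strict convexity \cite{LS}, and so do the constrained flows with capillary boundary in a half-space and $\theta\le\pi/2$, for every $k$ \cite{HWYZ}. In the ball, Pan and Scheuer \cite{PS} obtained convergence and the full set of quermassintegral inequalities under a stronger notion of convexity. Theorem \ref{main} shows that ordinary convexity cannot serve as the invariant class in such an argument. They also note that similar issues arise for closed hypersurfaces of the sphere, and we treat that case in Section \ref{Sphere}.

The strategy of flowing a degenerate convex hypersurface and then approximating it by nondegenerate ones was used by Andrews, McCoy and Zheng \cite{AMZ}, who found loss of convexity and of smoothness for contracting flows of closed hypersurfaces. Here the failure comes from the dependence of the coefficient of $1/F$ in \eqref{Speed} on the position and the normal, and no concavity property of $F$ can prevent it. Our examples do not contradict any quermassintegral inequality. We also do not decide whether, for $k<n$ and $\theta\le\pi/2$, a solution may still converge after it has lost convexity.

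\section{The case of degenerate hypersurfaces}

We need short time existence together with continuous dependence on the data. We state this for a general speed, since we will also apply it to parallel hypersurfaces.

\begin{lemma}\label{Short}
Let $\Phi=\Phi(e,x,\nu,\kappa)$ be smooth on an open set, symmetric in $\kappa$, and let $\del\Phi/\del\kappa_i<0$. Let $M$ be a smooth compact hypersurface whose boundary meets a sphere at a constant angle in $(0,\pi)$, and suppose that $\Phi(e_*,\cdot)$ is defined along $M$. Let $M_\ve$, $\ve\geq0$, be smooth hypersurfaces which agree with $M_0=M$ on a fixed neighbourhood of $\del M$ and converge smoothly to $M$ as $\ve\to0$.

Then there is $T>0$ such that, for $(\ve,e)$ close to $(0,e_*)$, the flow $\ip{\dot x}{\nu}=\Phi$ with the given contact angle and initial hypersurface $M_\ve$ has a solution of class $C^{2+\alpha,1+\alpha/2}$ on $[0,T]$. It is unique up to reparametrisation and depends continuously on $(\ve,e)$ in this class. It is smooth for $t>0$, and smooth up to $t=0$ away from the boundary.
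\end{lemma}

\begin{proof}
Choose a vector field which is transversal to $M$ and tangent to the sphere, and use its flow to write hypersurfaces near $M$ as graphs of functions $\varphi$ on $M$. The problem becomes
\begin{equation}
\dot\varphi=\mathcal A(e,\varphi)\quad\text{on }M,\qquad\mathcal B(\varphi)=0\quad\text{on }\del M.
\end{equation}
The operator $\mathcal A$ is of second order and elliptic, because $\del\Phi/\del\kappa_i<0$. The operator $\mathcal B$ is of first order and oblique, because the angle lies in $(0,\pi)$. The only compatibility condition in the class $C^{2+\alpha,1+\alpha/2}$ is $\mathcal B(0)=0$, and it holds. So for $(\ve,e)=(0,e_*)$ there is a solution on some interval $[0,T]$, see \cite[Sec.~8.5]{Lun}.

Let $M_\ve$ be the graph of $\varphi_\ve$, which vanishes near $\del M$. For $\zeta\in C^{2+\alpha,1+\alpha/2}$ with $\zeta(\cdot,0)=0$ consider
\begin{equation}
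(\zeta,\varphi_\ve,e)\mapsto\left(\dot\zeta-\mathcal A(e,\varphi_\ve+\zeta),\ \mathcal B(\zeta)\right).
\end{equation}
This is a $C^1$-map into the product of $C^{\alpha,\alpha/2}$ with the space of boundary data in $C^{1+\alpha,(1+\alpha)/2}$ which vanish at $t=0$. At the solution just found, its derivative in $\zeta$ is an isomorphism by the Schauder theory for oblique problems \cite[Ch.~IV, Thm.~5.3]{LSU}. The implicit function theorem gives existence on $[0,T]$ and continuous dependence. Uniqueness follows from the maximum principle, and smoothness from the local Schauder estimates.
\end{proof}

If $\Gamma\ne\Gamma_+$, then $\Gamma$ contains a point with $\kappa_1\le0$. Since $\Gamma$ is a symmetric cone and $\Gamma+\bar\Gamma_+\subset\Gamma$, we obtain
\begin{equation}\label{Rank}
\kappa\in\Gamma\quad\text{whenever $\kappa\in\bar\Gamma_+$ has at most one vanishing entry.}
\end{equation}
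Hence the flow can be started from hypersurfaces which contain a piece of a cone.

\begin{lemma}[Conical pieces]\label{Cone}
Let $\Sigma$ be a $\theta$-capillary hypersurface with principal curvatures in $\Gamma$, and let $e$ be admissible. Suppose that near an interior point $q=v+s\tau$, where $|\tau|=1$ and $s>0$, the hypersurface $\Sigma$ coincides with a cone with vertex $v$. If
\begin{equation}\label{ConeCond}
\frac{2\ip{\tau}{e}}{sF}+\ip{\nu}{e}>0\quad\text{at }q,
\end{equation}
then the solution of \eqref{Flow} has a negative principal curvature for all small $t>0$.
\end{lemma}

\begin{proof}
Let $f$ be the right hand side of \eqref{Speed}, and reparametrise near $q$ so that $\dot x=f\nu$. Then
\begin{equation}
\dot h_{ij}=-\nabla_i\nabla_jf+fh_{ik}h^k_j.
\end{equation}
At $t=0$ we have $h(\tau,\cdot)=0$, and the generator $s\mapsto v+s\tau$ is a geodesic of $\Sigma$. Therefore $\dot h(\tau,\tau)=-f''$ at $q$, where a prime denotes differentiation along the generator.

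Along this line $\nu$ is constant and the principal curvatures are proportional to $1/s$. By homogeneity $sF$ is constant. The function $\ip{x+\cos\theta\,\nu}{e}$ is affine in $s$ with slope $\ip{\tau}{e}$, so
\begin{equation}
\left(\frac{\ip{x+\cos\theta\,\nu}{e}}{F}\right)''=\frac{2\ip{\tau}{e}}{sF}.
\end{equation}
Since $\ip{x}{\nu}$ is constant along the generator, we also have
\begin{equation}
\ip{X_e}{\nu}''=\left(\ip{x}{e}\ip{x}{\nu}-\tfrac12(|x|^2+1)\ip{e}{\nu}\right)''=-\ip{\nu}{e}.
\end{equation}
Thus $f''$ is the left hand side of \eqref{ConeCond}. So $h(\tau,\tau)$ vanishes at $t=0$ and has a negative time derivative.
\end{proof}

For Theorem \ref{main2} the degenerate hypersurface will have an edge. We make it smooth by passing to a parallel hypersurface. Let $F=E_k/E_{k-1}$ with $2\le k\le n$. On a strictly convex hypersurface with principal radii $r_i=1/\kappa_i$ there holds
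\begin{equation}
\frac1F=G(r_1,\dots,r_n),\qquad G=\frac{E_{n-k+1}}{E_{n-k}}.
\end{equation}
The function $G$ is smooth, positive and strictly increasing on $\Gamma_{n-k+1}$. This cone satisfies \eqref{Rank}, since $k\ge2$. The parallel hypersurface $y=x+\nu$ has the same normal, the same normal velocity and the principal radii $\rho_i=r_i+1$. Hence, for strictly convex solutions, \eqref{Flow} is equivalent to
\begin{subequations}\label{Par}
\begin{align}
\ip{\dot y}{\nu}&=\ip{y-\nu+\cos\theta\,\nu}{e}G(\rho_1-1,\dots,\rho_n-1)-\ip{X_e(y-\nu)}{\nu},\label{ParSpeed}\\
|y|^2&=2-2\cos\theta,\qquad\ip{y}{\nu}=1-\cos\theta\qquad\text{on }\del\mathbb{D},\label{ParAngle}
\end{align}
\end{subequations}
together with the condition $\rho_i>1$.

The boundary condition \eqref{ParAngle} says that the hypersurface meets a fixed sphere with $\ip{y/|y|}{\nu}=\sin(\theta/2)\in(0,1)$. The speed \eqref{ParSpeed} is smooth and strictly decreasing in the curvatures $1/\rho_i$ as long as
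\begin{equation}\label{ParAdm}
\rho_i>0,\qquad(\rho_1-1,\dots,\rho_n-1)\in\Gamma_{n-k+1},\qquad\ip{y-\nu+\cos\theta\,\nu}{e}>0.
\end{equation}
So Lemma \ref{Short} applies to \eqref{Par}, even if one of the radii equals $1$.

We describe such hypersurfaces by the function $H(\xi)=\ip{y-\nu}{\xi}$, where $y$ is the point with normal $\nu=\xi/|\xi|$. It is homogeneous of degree one, and $H+|\xi|$ is the support function. Thus $y-\nu=DH$, and the numbers $\rho_i-1$ are the eigenvalues of $D^2H(\nu)$ on $\nu^\perp$. Near the normal $-e_0$ we write
\begin{equation}\label{Chart}
\psi(z)=H(z-e_0),\qquad z=(z_1,z')\in e_0^\perp\cong\R\times\R^{n-1}.
\end{equation}
Since $D^2H(\xi)\xi=0$, the eigenvalues of $D^2\psi$ have the same signs as the numbers $\rho_i-1$.

\begin{lemma}[Edges]\label{Edge}
Let $M$ be a smooth hypersurface satisfying \eqref{ParAngle} and \eqref{ParAdm}. Suppose that near an interior point with normal $-e_0$ it is given by
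\begin{equation}
\psi(z)=b+\tfrac R4|z'|^2
\end{equation}
with constants $b\in\R$ and $R>0$. If $\ip{e_0}{e}(2b+\cos\theta)>0$, then the solution of \eqref{Par} has a principal radius smaller than $1$ for all small $t>0$.
\end{lemma}

\begin{proof}
At a fixed normal, the time derivative of the support function is the normal speed. So $\dot\psi$ is $|\xi|$ times the right hand side of \eqref{ParSpeed}, where $\xi=z-e_0$. We evaluate this at $t=0$ on the line $z'=0$, where $|\xi|^2=1+z_1^2$. Writing $\xi_0=\ip{\xi}{e_0}$, we have
\begin{equation}
H(\xi)=-b\,\xi_0-\frac{R|\xi'|^2}{4\xi_0}.
\end{equation}
On the line this gives $y-\nu=DH=-be_0$. Moreover $D^2H(\xi)$ is $R/2$ times the projection onto the $z'$-directions. As $D^2H$ is homogeneous of degree $-1$, we get
\begin{equation}
G=G_0|\xi|,\qquad G_0=\tfrac R2\,G(0,1,\dots,1)>0.
\end{equation}
Therefore
\begin{equation}
\dot\psi(z_1,0)=G_0\left(-b\ip{e_0}{e}|\xi|^2+\cos\theta\ip{\xi}{e}|\xi|\right)-\ip{X_e(-be_0)}{\xi}.
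\end{equation}
The last term is affine in $z_1$, and so is $\ip{\xi}{e}$, which has the value $-\ip{e_0}{e}$ at $z_1=0$. Differentiating twice, we obtain
\begin{equation}
\del_{z_1}^2\dot\psi(0)=-G_0\ip{e_0}{e}(2b+\cos\theta)<0.
\end{equation}
Since $\del^2_{z_1}\psi(0)=0$ initially, $D^2\psi(0)$ has a negative eigenvalue for small $t>0$.
\end{proof}

\section{Approximation by strictly convex hypersurfaces}

We will insert the degenerate pieces by means of the usual smoothed maximum of two convex functions. Fix a smooth convex function $\mu$ on $\R$ with $\mu(t)=0$ for $t\le-1$ and $\mu(t)=t$ for $t\ge1$. Put $\mu_\eta(t)=\eta\,\mu(t/\eta)$.

\begin{lemma}\label{Glue}
Let $w_0$ be smooth with $D^2w_0>0$ on an open set $U\subset\R^n$, and let $V\Subset U$ be open. Let $\ell$ be smooth near $\bar V$, with $D^2\ell\ge0$ of rank at least $n-1$. Suppose that $\ell-w_0<-\eta$ on $\del V$ for some $\eta>0$. Define
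\begin{equation}
w=w_0+\mu_\eta(\ell-w_0)\quad\text{in }V,\qquad w=w_0\quad\text{in }U\setminus V.
\end{equation}
Then the following statements hold.
\begin{enumerate}
\item The function $w$ is smooth, and $w=\ell$ where $\ell-w_0>\eta$.
\item There holds $D^2w\ge0$, with rank at least $n-1$ everywhere.
\item For $0<\ve<1$ the function $w_\ve=(1-\ve)w+\ve w_0$ satisfies $D^2w_\ve>0$. It agrees with $w_0$ outside $V$ and converges smoothly to $w$ as $\ve\to0$.
\item If $\eta$ is a fixed multiple of $\delta^2$ and $|D^j(\ell-w_0)|\le C\delta^{2-j}$ in $V$ for $j=0,1,2$, then $|D^j(w-w_0)|\le C'\delta^{2-j}$ for $j=0,1,2$, with $C'$ independent of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because $w=w_0$ near $\del V$. In $V$ we have
\begin{equation}
D^2w=(1-\mu_\eta')D^2w_0+\mu_\eta'D^2\ell+\mu_\eta''\,D(\ell-w_0)\otimes D(\ell-w_0),
\end{equation}
where $0\le\mu_\eta'\le1$ and $0\le\mu_\eta''\le C/\eta$. The right hand side is positive definite where $\mu_\eta'<1$, and at least $D^2\ell$ elsewhere. This proves the second statement, and the third follows from it. The fourth follows from the same formula and the bounds on $\mu_\eta'$ and $\mu_\eta''$.
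\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof1}

The Gauss map of $\Sigma$ is a local diffeomorphism, so there are interior points $q_1,q_2$ with $\nu(q_1)\ne\pm\nu(q_2)$. Hence there is $c_0>0$ such that every unit vector $e$ has a tangential part of length at least $c_0$ at one of these two points. We carry out the following construction at both of them.

Write $\Sigma$ near $q_i$ as a graph over its tangent plane, in the direction $-\nu(q_i)$. The graph function has the form
\begin{equation}
w_0(y)=\tfrac12\|y\|^2+O(|y|^3),
\end{equation}
where $\|y\|^2=h_{q_i}(y,y)$ is positive definite. For small $\delta>0$ put
\begin{equation}
\ell(y)=\delta\|y\|-\tfrac38\delta^2,\qquad V=\left\{\tfrac14\delta<\|y\|<\tfrac74\delta\right\},\qquad\eta=\tfrac1{16}\delta^2.
\end{equation}
The graph of $\ell$ is a cone with vertex $v=(0,-\frac38\delta^2)$, and $D^2\ell\geq0$ has rank $n-1$. In $C^2$ on $\{\frac14\le\|z\|\le\frac74\}$ we have
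\begin{equation}
\delta^{-2}(\ell-w_0)(\delta z)\to\tfrac18-\tfrac12\left(\|z\|-1\right)^2,\qquad\delta\to0.
\end{equation}
The limit equals $-\frac5{32}$ on the boundary of this annulus and $\frac18$ on $\{\|z\|=1\}$. So Lemma \ref{Glue} applies for small $\delta$, and $w=\ell$ near $\{\|y\|=\delta\}$.

Let $\Sigma^\delta$ be obtained from $\Sigma$ by replacing $w_0$ with $w$ at both points. It is $\theta$-capillary, and its principal curvatures lie in $\Gamma$ by \eqref{Rank}. By Lemma \ref{Glue}(4) its curvatures are bounded independently of $\delta$, and $\Sigma^\delta\to\Sigma$ in $C^{1,\alpha}$. In particular, for small $\delta$ every $e\in\mathcal E$ is admissible for $\Sigma^\delta$.

Given $e\in\mathcal E$, choose $q_i$ such that the tangential part $e^\top$ at $q_i$ has length at least $c_0$. Put $z=e^\top/\|e^\top\|$. The point $q\in\Sigma^\delta$ above $\delta z$ lies in the conical part, and $q-v=\delta(z,\delta)$. In the notation of Lemma \ref{Cone} we thus have, for small $\delta$,
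\begin{equation}\label{Est}
s\le C\delta,\qquad\ip{\tau}{e}\ge\frac{c_0}2,\qquad F\le C,
\end{equation}
with $C$ independent of $\delta$ and $e$. The last bound comes from the curvature bound and the monotonicity of $F$. The left hand side of \eqref{ConeCond} is therefore at least $c_0/(C^2\delta)-1$. We fix $\delta$ so small that this is positive and that $\Sigma^\delta$ lies in the interior of the prescribed neighbourhood of $\Sigma$.

Let $\Sigma^{\delta,\ve}$ be the hypersurface obtained with $w_\ve$ in place of $w$. It is strictly convex and $\theta$-capillary. Let $e_*\in\mathcal E$. By Lemma \ref{Cone}, the solution starting from $\Sigma^\delta$ with $e=e_*$ has a negative principal curvature at some time $t_*\le\min(T,t_0)$, where $T$ is given by Lemma \ref{Short}. By continuous dependence, the same holds for the solution starting from $\Sigma^{\delta,\ve}$, for all $(\ve,e)$ close to $(0,e_*)$. Since $\mathcal E$ is compact, one small $\ve>0$ works for all $e\in\mathcal E$, and we take $\Sigma_0=\Sigma^{\delta,\ve}$.\qed

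\section{Proof of Theorem \ref{main2}}

The cap $C_R$ has the support function $H_0(\xi)=R|\xi|+a\ip{\xi}{e_0}$. In the chart \eqref{Chart} this is
\begin{equation}
\psi_0(z)=R\sqrt{1+|z|^2}-a.
\end{equation}
At the point with normal $-e_0$ we have $x+\cos\theta\,\nu=(a-R-\cos\theta)e_0$. Hence $\ip{e_0}{e}>0$ for all $e\in\mathcal E$. For small $\delta>0$ put
\begin{equation}
b=R-a+\delta^2,\qquad\ell(z)=b+\tfrac R4|z'|^2,\qquad V=\left\{R|z|^2<12\delta^2\right\},\qquad\eta=\tfrac12\delta^2.
\end{equation}
Then
\begin{equation}
\ell-\psi_0=\delta^2-\tfrac R2z_1^2-\tfrac R4|z'|^2+O(|z|^4).
\end{equation}
This equals $\delta^2$ at the origin and is at most $-2\delta^2+O(\delta^4)$ on $\del V$. Lemma \ref{Glue}, applied with $w_0=\psi_0$, gives a function $\psi$ which equals $\ell$ near the origin, and approximations $\psi_\ve$ with positive definite Hessian. Let $H$ and $H_\ve$ be the corresponding modifications of $H_0$ on the cone over the Gauss image of $C_R$.

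The function $H_\ve$ is the support function of a smooth, strictly convex hypersurface $\Sigma^\ve$. It agrees with $C_R$ near the boundary, so it is $\theta$-capillary. By Lemma \ref{Glue}(4), points of $\Sigma^\ve$ and $C_R$ with the same normal have distance $O(\delta)$, uniformly in $\ve$. We fix $\delta$ so small that all $\Sigma^\ve$ lie in the prescribed neighbourhood of $C_R$, and that $\ip{x+\cos\theta\,\nu}{e}$ has a positive lower bound on $\Sigma^\ve$, uniformly in $\ve$ and $e\in\mathcal E$.

The parallel hypersurfaces $M_\ve=\Sigma^\ve+\nu$ converge smoothly to the hypersurface $M$ with support function $H+|\xi|$. At every point of $M$ the principal radii are at least $1$, and at most one of them equals $1$. Thus $M$ is smooth and satisfies \eqref{ParAngle} and \eqref{ParAdm}. By \eqref{Large},
\begin{equation}
2b+\cos\theta=\cos\theta-2(a-R)+2\delta^2>0,
\end{equation}
so Lemma \ref{Edge} applies to $M$ for every $e\in\mathcal E$. Using Lemma \ref{Short} and the compactness of $\mathcal E$ as in Section \ref{Proof1}, we find a small $\ve>0$ with the following property. For every $e\in\mathcal E$, the solution $M_t$ of \eqref{Par} starting from $M_\ve$ exists on an interval $[0,t_*]$ with $t_*\le t_0$, and $M_{t_*}$ has a principal radius smaller than $1$.

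All radii of $M_\ve$ exceed $1$. So there is a first time $T^*\in(0,t_*)$ at which the smallest radius of $M_t$ equals $1$. For $t<T^*$ the hypersurfaces $\Sigma_t=M_t-\nu$ are smooth and strictly convex, and they solve \eqref{Flow} with $\Sigma_0=\Sigma^\ve$. By uniqueness they form the solution with this initial hypersurface. Their principal curvatures are $1/(\rho_i-1)$, and the largest one tends to infinity as $t\to T^*$. Hence $T^*$ is the maximal time of existence. Finally, $1/F=G(\rho_1-1,\dots,\rho_n-1)$ is continuous and positive on $\mathbb{D}\times[0,t_*]$, which gives the bounds on $F$.\qed

\section{The case of closed hypersurfaces in the sphere}\label{Sphere}

The corresponding flow in $\Sp^{n+1}\subset\R^{n+2}$, due to Brendle, Guan and Li (see \cite{GL}), is
\begin{equation}\label{BGL}
\dot x=\left(\frac{\ip{x}{p}}{F}+\ip{\nu}{p}\right)\nu,
\end{equation}
where $p\in\Sp^{n+1}$ is fixed. The quermassintegral inequalities for convex domains in the sphere are proved in \cite{LWZ}, but the flow \eqref{BGL} itself has the same defect as \eqref{Flow}.

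\begin{thm}
Let $n\ge2$, $\Gamma\ne\Gamma_+$, $0<\alpha<1$ and $t_0>0$. Let $\Sigma$ be a closed, strictly convex hypersurface in the hemisphere $\{\ip{x}{p}>0\}$ which is not a geodesic sphere centred at $p$. Then every $C^{1,\alpha}$-neighbourhood of $\Sigma$ contains a smooth, strictly convex hypersurface whose evolution under \eqref{BGL} has a negative principal curvature at some time $t\le t_0$.
\end{thm}

\begin{proof}
Choose a point of $\Sigma$ at which $p$ has a nonzero tangential part. Carry out the construction of Section \ref{Proof1} there, in the gnomonic chart centred at this point and with $p$ in place of $e$. This chart maps straight lines to geodesics and preserves the signs of the principal curvatures. We obtain a hypersurface $\Sigma^\delta$ which contains a piece of a geodesic cone.

Along a generator $x(s)=\cos s\,v+\sin s\,\tau$ both $\nu$ and $F\sin s$ are constant. Let $f$ be the speed in \eqref{BGL}. In the sphere we have
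\begin{equation}
\dot h_{ij}=-\nabla_i\nabla_jf+fh_{ik}h^k_j-fg_{ij}.
\end{equation}
Using $x''=-x$, we find at $t=0$
\begin{equation}
-\dot h(x',x')=f''+f=\frac{2\ip{x'}{p}\cot s-\ip{x}{p}}{F}+\ip{\nu}{p}.
\end{equation}
As in \eqref{Est}, there is a point of the conical piece at which $s\le C\delta$, $F\le C$, and $\ip{x'}{p}$ is bounded below by a positive constant. For small $\delta$ the right hand side is positive at this point, so $\Sigma^\delta$ loses convexity immediately. The strictly convex approximations from Lemma \ref{Glue}(3) lose it by time $t_0$, because the continuous dependence in Lemma \ref{Short} holds for closed hypersurfaces by the same proof.
\end{proof}

\end{document}
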